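\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics for the Lieb-Thirring constant in dimension two]{Three-term asymptotics for the Lieb-Thirring constant in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sharp Lieb-Thirring constant $L_{\gamma,2}$ has, as $\gamma\to0$, the three-term expansion that Baur recently obtained for the one-particle constant. The two constants blow up, but their difference tends to zero. Previously $L_{\gamma,2}$ was known in this limit only up to a factor $e$. We also show that almost optimal potentials are essentially sums of rescaled and translated copies of $4\gamma(1+|x|^2)^{-2}$. The proof combines a two-dimensional version of the monotonicity argument of Hundertmark, Lieb and Thomas with a decomposition of the potential into cells, on each of which the logarithmic Hardy-Littlewood-Sobolev inequality is applied.
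\end{abstract}

\maketitle

\section{Introduction and main result}

For $\gamma>0$ and $0\le V\in L^{1+\gamma}(\R^2)$, let $-E_1\le -E_2\le\dots$ be the negative eigenvalues of $-\Delta-V$ in $L^2(\R^2)$, repeated according to multiplicity, and write $\Phi(V):=\sum_jE_j^\gamma$. The sharp Lieb-Thirring constant and its one-particle counterpart are
\[
L_{\gamma,2}:=\sup_{V\ne0}\frac{\Phi(V)}{\int_{\R^2}V^{1+\gamma}\,dx},\qquad
L^{(1)}_{\gamma,2}:=\sup_{V\ne0}\frac{E_1^\gamma}{\int_{\R^2}V^{1+\gamma}\,dx}.
\]
Both are finite \cite{LT}, and $L_{\gamma,2}\ge L^{(1)}_{\gamma,2}$. We refer to \cite{FLW} for background.

The conjecture of Lieb and Thirring on the sharp constants has been proved for $\gamma\ge3/2$ in every dimension \cite{LW}, and for the remaining exponents in dimension one in \cite{HLT,RS} and the preprint \cite{OA}. In dimension two, $L_{\gamma,2}>L^{(1)}_{\gamma,2}$ for $\gamma>1$ \cite{FGL}, while equality is conjectured for $0<\gamma\le1$. For $\gamma<1/2$ there is no one-dimensional inequality that could be lifted to the plane, and little is known.

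The limit $\gamma\to0$, in which both constants diverge, was recently studied by Baur \cite{Baur}. He proved that
\begin{equation}\label{eq:baur}
L^{(1)}_{\gamma,2}=\frac1{4\pi e}\Big(\frac1\gamma+\ln\frac1\gamma+1-2\gamma_E+o(1)\Big),
\end{equation}
where $\gamma_E$ is Euler's constant, and that the one-particle optimizer has the limiting shape $4\gamma(1+|x|^2)^{-2}$. For the full constant he derived from Lieb's method \cite{Lieb} the bound $L_{\gamma,2}\le(1+o(1))/(4\pi\gamma)$, and he posed the problem of closing the resulting gap of a factor $e$. We close this gap and show that all three terms of \eqref{eq:baur} persist when every eigenvalue is counted.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item As $\gamma\to0$,
\[
L_{\gamma,2}=\frac1{4\pi e}\bigg(\frac1\gamma+\ln\frac1\gamma+1-2\gamma_E+O\Big(\frac{\ln\ln(1/\gamma)}{\ln(1/\gamma)}\Big)\bigg).
\]
The same formula holds for $L^{(1)}_{\gamma,2}$. In particular, $L_{\gamma,2}-L^{(1)}_{\gamma,2}\to0$.
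\item Let $V_\gamma$ be potentials with $\Phi(V_\gamma)/\int V_\gamma^{1+\gamma}dx=L_{\gamma,2}-o(1)$ as $\gamma\to0$. Then there are disjoint measurable sets $c_j\subset\R^2$, points $x_j\in\R^2$ and scales $\alpha_j>0$, all depending on $\gamma$, such that the weights $w_j:=\int_{c_j}V_\gamma^{1+\gamma}dx/\int V_\gamma^{1+\gamma}dx$ satisfy $\sum_jw_j\to1$ and
\[
\sum_jw_j\,\frac1{4\pi\gamma}\int_{\R^2}\bigg|V_\gamma\mathbf 1_{c_j}-\frac{4\gamma\alpha_j^2}{(1+\alpha_j^2|x-x_j|^2)^2}\bigg|\,dx\to0 .
\]
\end{enumerate}
\end{theorem}

Thus the conjecture $L_{\gamma,2}=L^{(1)}_{\gamma,2}$ holds up to a relative error $o(\gamma)$. Exact equality for small $\gamma$ is not proved here and remains open. Part (2) has to allow many bubbles of unrelated sizes, since distant copies of an almost optimal potential, rescaled at will, are again almost optimal.

The proof starts from an idea of Hundertmark, Lieb and Thomas \cite{HLT}, see also \cite{HLW}. In one dimension, raising the energy parameter multiplies the Birman-Schwinger kernel by a positive definite function, and this makes the partial sums of its eigenvalues monotone. We use an infinitesimal form of their argument in the plane, where the required positivity comes from a formula of Grosswald and Ismail \cite{Gr,Is} for quotients of Bessel functions. The planar kernel is infinite on the diagonal, so we first cut it off at a length depending on $V(x)$, in the spirit of Cwikel \cite{Cw} and Rumin \cite{Ru}. This gives the leading term in Section \ref{sec:apriori}.

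In Section \ref{sec:expansion} we exploit the terms discarded in that argument. They force an almost optimal potential to split into cells on which $\int V\approx4\pi\gamma$. We then project onto functions that are constant on cells, a device going back to Birman and Solomyak \cite{BS}, and apply the logarithmic Hardy-Littlewood-Sobolev inequality to each cell. The relevance of this inequality to the third term was observed in \cite[Section 2]{Baur}. The only result of \cite{Baur} that we use is the trial-function bound \cite[Corollary 2.2]{Baur}
\begin{equation}\label{eq:lower}
L^{(1)}_{\gamma,2}\ge\frac1{4\pi e}\Big(\frac1\gamma+\ln\frac1\gamma+1-2\gamma_E-2\gamma\Big).
\end{equation}

\section{A priori upper bound on $L_{\gamma,2}$}\label{sec:apriori}

We first prove an explicit bound, valid for all $\gamma$, which already removes the factor $e$. As usual, $K_0,K_1,J_0,Y_0$ denote Bessel functions.

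\begin{proposition}\label{prop:apriori}
\[
L_{\gamma,2}\le\frac{(1+\gamma)^{2+2\gamma}}{2\pi(2\gamma)^{2\gamma}}\,\sup_{z>0}z^{2\gamma}K_0(z),\qquad\gamma>0 .
\]
\end{proposition}

Since $K_0(z)\le\ln(1/z)+C$ for $z\le1$, the supremum is at most $(2e\gamma)^{-1}+C$ for $\gamma\le1$. Together with \eqref{eq:lower} this gives the leading term.

\begin{corollary}
$L_{\gamma,2}=(4\pi e\gamma)^{-1}\big(1+O(\gamma\ln\frac1\gamma)\big)$ as $\gamma\to0$.
\end{corollary}

By the min-max principle and monotone convergence, $\Phi(V\mathbf 1_{\{V\le k,\,|x|\le k\}})\to\Phi(V)$ as $k\to\infty$. We may therefore assume that $V$ is bounded and compactly supported. Fix $\eta\in(0,1)$ and define, on $\Omega:=\{V>0\}$,
\[
\rho:=\frac V{4\pi\gamma},\quad dm:=\rho\,dx,\quad \ell(x)^2:=\frac{2\eta^2}{V(x)},\quad d(x,y)^2:=|x-y|^2+\ell(x)^2+\ell(y)^2 .
\]
The measure $m$ is finite and $\ell$ is bounded away from zero. Operators act in the real space $L^2(\Omega,m)$, and kernels are taken with respect to $m$. For $u>0$ let $\Gamma_u$ have the kernel
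\begin{equation}\label{eq:gauss}
e^{-d(x,y)^2/4u}=\int_{\R^2}\chi_{u,\xi}(x)\chi_{u,\xi}(y)\,d\xi,\qquad\chi_{u,\xi}(x):=\frac{e^{-(\ell(x)^2+2|x-\xi|^2)/4u}}{\sqrt{\pi u}} .
\end{equation}
If $T$ is a positive mixture of the $\Gamma_u$ with bounded kernel, or a restriction of such a mixture to a subset of $\Omega$, then \eqref{eq:gauss} shows that $T\ge0$ is trace class. Moreover, its eigenvalues $\mu_j$ and orthonormal eigenfunctions $f_j$ satisfy $\sum_j\mu_jf_j(x)^2=T(x,x)$ almost everywhere.

Our regularized Birman-Schwinger operator is
\[
B_E:=\gamma\int_0^\infty e^{-uE}\,\Gamma_u\,\frac{du}u,\qquad B_E(x,y)=2\gamma K_0\big(\sqrt E\,d(x,y)\big),\qquad E>0 .
\]
Put $\lambda:=(1-\eta)^2$. Let $P_E$ be the spectral projection of $B_E$ for $(\lambda,\infty)$, let $N_E$ be its rank, and let
\[
p_E(x):=\sum_{\mu_j>\lambda}\mu_jf_j(x)^2\le B_E(x,x)
\]
be the diagonal of $P_EB_E$.

\begin{lemma}\label{lem:flow}
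\[
\lambda\Phi(V)\le\lambda\int_0^\infty\gamma E^{\gamma-1}N_E\,dE=\int_0^\infty E^{\gamma-1}\Tr P_E(\gamma B_E+E\partial_EB_E)\,dE .
\]
\end{lemma}

\begin{proof}
The operator $V^{1/2}(-\Delta+E)^{-1}V^{1/2}$ is unitarily equivalent, up to a null space, to the operator $B^0_E$ with kernel $2\gamma K_0(\sqrt E|x-y|)$. We have
\[
\langle f,B_E^0f\rangle=4\pi\gamma\int_0^\infty e^{-uE}\|e^{u\Delta/2}(\rho f)\|^2_{L^2(dx)}\,du,
\]
and $\langle f,B_Ef\rangle$ is given by the same formula with $\rho f$ replaced by $e^{-\ell^2/4u}\rho f$. Using $\int_0^\infty(1-e^{-s})^2s^{-2}ds=2\ln2$, we find
\[
4\pi\gamma\int_0^\infty\!\!\int_\Omega(1-e^{-\ell^2/4u})^2\rho^2f^2\,dx\,du=\frac{\ln2}2\int_\Omega V\ell^2f^2\,dm\le\eta^2\|f\|^2 .
\]
The triangle inequality gives $\langle f,B_Ef\rangle^{1/2}\ge\langle f,B^0_Ef\rangle^{1/2}-\eta\|f\|$. Hence $\#\{j:E_j>E\}\le N_E$ by the Birman-Schwinger and min-max principles. This proves the inequality.

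The map $E\mapsto B_E$ is $C^1$ in trace norm. The trace norms of $B_E$ and $E\partial_EB_E$ grow at most logarithmically as $E\to0$ and decay rapidly as $E\to\infty$. In particular,
\[
\Psi(E):=\Tr(B_E-\lambda)_+=\Tr P_EB_E-\lambda N_E
\]
is locally Lipschitz. Since $\Psi(E')\ge\Tr P_E(B_{E'}-\lambda)$, with equality at $E'=E$, we have $\Psi'(E)=\Tr P_E\partial_EB_E$ wherever the derivative exists. The identity now follows from $\int_0^\infty(E^\gamma\Psi)'\,dE=0$.
\end{proof}

For a function $F$ on $(0,\infty)$, let $B_E\circ F$ be the operator with kernel $B_E(x,y)F(\sqrt E\,d(x,y))$. Since $K_0'=-K_1$, we have $E\partial_EB_E=-B_E\circ\psi$ with $\psi(z):=zK_1(z)/(2K_0(z))$. The formula of Grosswald and Ismail \cite{Gr,Is}, in the case of order zero, states that
\begin{equation}\label{eq:ismail}
\psi(z)=\int_0^\infty\frac{z^2}{z^2+t^2}\,\nu(dt),\qquad\nu(dt):=\frac{2\,dt}{\pi^2t\,(J_0(t)^2+Y_0(t)^2)} .
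\end{equation}
In particular, $\psi$ increases from $0$ to $\infty$. For $t_0\ge0$ we set
\[
\psi_>(z):=\int_{t_0}^\infty\frac{z^2}{z^2+t^2}\,\nu(dt),\qquad\Theta:=\gamma-\psi+\psi_> .
\]

\begin{lemma}\label{lem:HLT}
For all $t_0\ge0$ and $E>0$,
\[
\Tr P_E(\gamma B_E+E\partial_EB_E)\le\Tr P_E(B_E\circ\Theta)-\int_\Omega\psi_>(\sqrt{2E}\,\ell)\,p_E\,dm .
\]
\end{lemma}

\begin{proof}
Let $(f_k)$ be an orthonormal eigenbasis of $B_E$ and let $\chi$ be a bounded real function. Then
\[
\int_\Omega\chi^2p_E\,dm-\Tr P_E\chi B_E\chi=\sum_{\mu_j>\lambda}\sum_k(\mu_j-\mu_k)\langle f_j,\chi f_k\rangle^2\ge0,
\]
because the terms with $\mu_k>\lambda$ cancel in pairs and the others are nonnegative. By \eqref{eq:gauss} and
\begin{equation}\label{eq:mixture}
\frac{t^2}{t^2+Ed^2}=\int_0^\infty e^{-v}e^{-vEd^2/t^2}\,dv,
\end{equation}
the left side of \eqref{eq:mixture} is a positive mixture of kernels $\chi(x)\chi(y)$. So $F_t(z):=t^2/(t^2+z^2)$ satisfies
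\[
\Tr P_E(B_E\circ F_t)\le\int_\Omega F_t(\sqrt{2E}\,\ell)\,p_E\,dm .
\]
Subtracting this from $\Tr P_EB_E=\int p_E\,dm$ and integrating over $t>t_0$ with respect to $\nu$ yields $\Tr P_E(B_E\circ\psi_>)\ge\int\psi_>(\sqrt{2E}\,\ell)p_E\,dm$. This is the claim, since $\gamma B_E+E\partial_EB_E=B_E\circ(\Theta-\psi_>)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Take $t_0=0$, so that $\Theta=\gamma$ and $\psi_>=\psi$. The two lemmas and $0\le p_E(x)\le B_E(x,x)$ give
\[
\lambda\Phi(V)\le\int_\Omega\int_0^\infty E^{\gamma-1}\big(\gamma-\psi(\sqrt{2E}\,\ell(x))\big)_+B_E(x,x)\,dE\,dm(x).
\]
The integrand is the positive part of $\partial_E(E^\gamma B_E(x,x))$, which changes sign exactly once. The inner integral therefore equals
\[
\sup_{E>0}E^\gamma B_E(x,x)=2\gamma\Big(\frac{V(x)}{4\eta^2}\Big)^\gamma\sup_{z>0}z^{2\gamma}K_0(z).
\]
It remains to choose $\eta=\gamma/(1+\gamma)$.
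\end{proof}

\begin{remark}
The factor $e^{-1}$ comes from the supremum over $E$. Bounding $N_E$ by $\lambda^{-1}\Tr B_E$ would instead produce $\int\gamma E^{\gamma-1}B_E(x,x)\,dE$, which is asymptotically $e$ times larger.
\end{remark}

\section{Asymptotic expansion of $L_{\gamma,2}$}\label{sec:expansion}

This section contains the proof of Theorem \ref{thm:main}. Throughout, $\gamma$ is smaller than a suitable absolute constant. The letter $C$, and the constants implicit in $\lesssim$ and $O(\cdot)$, are independent of $\gamma$ and $V$. We fix
\[
\Lambda:=\ln\frac1\gamma,\qquad\eta:=\gamma^2,\qquad\delta:=\Lambda^{-4},\qquad\delta':=\Lambda^{-6},
\]
so that $\lambda=1+O(\gamma^2)$. In view of \eqref{eq:lower}, it is enough to consider bounded, compactly supported $V\neq0$ with
\begin{equation}\label{eq:standing}
\Phi(V)\ge\frac1{4\pi e\gamma}\int_{\R^2}V^{1+\gamma}\,dx .
\end{equation}

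\subsection{Logarithmic picture}

We measure inverse squared lengths and energies on a logarithmic scale by writing
\[
\ell(x)^{-2}=e^{h(x)/\gamma},\qquad E=e^{\tau/\gamma},\qquad\gamma E^{\gamma-1}dE=e^\tau d\tau .
\]
We drop the index $E$ from $B,P,N,p$. Integrals over $\tau$ extend over $\R$. For $A\subset\Omega$ let $W(A):=\int_Ae^h\,dm$, and put $W:=W(\Omega)$. Then
\begin{equation}\label{eq:W}
\int_AV^{1+\gamma}dx=4\pi\gamma(2\gamma^4)^\gamma\,W(A),\qquad\rho=\frac{\gamma^3}{2\pi\ell^2},
\end{equation}
and \eqref{eq:standing} implies $\lambda\Phi(V)\ge(1-C\gamma\Lambda)W/e$.

By the standard asymptotics of $J_0$ and $Y_0$, the density of $\nu$ is bounded on $[\frac12,\infty)$, and for $t\le\frac12$ we have
\begin{equation}\label{eq:nu}
\nu(dt)\lesssim\frac{dt}{t\ln^2t},\qquad\nu((0,t))=\frac1{2\ln(1/t)}+O\Big(\frac1{\ln^2t}\Big).
\end{equation}
From now on $t_0$ is defined by $\nu((0,t_0))=\gamma$. Then $\ln(1/t_0)=\frac1{2\gamma}+O(1)$ and
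\[
\Theta(z)=\int_0^{t_0}\frac{t^2}{t^2+z^2}\,\nu(dt)\in(0,\gamma].
\]
Let $Y:=\gamma^{-1}B\circ\Theta$. By \eqref{eq:mixture}, $Y$ is a positive mixture of the $\Gamma_u$. Lemmas \ref{lem:flow} and \ref{lem:HLT} now read
\begin{equation}\label{eq:master}
\lambda\Phi(V)\le\lambda\int e^\tau N\,d\tau\le\int e^\tau\Tr PY\,d\tau-\frac1\gamma\int e^\tau\!\int_\Omega\psi_>(\sqrt{2E}\,\ell)\,p\,dm\,d\tau .
\end{equation}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item $\int e^\tau Y(x,y)\,d\tau=A_\gamma\,d(x,y)^{-2\gamma}$ with a constant
\[
A_\gamma\le e^{-1}(2e^{-\gamma_E})^{2\gamma}+C\gamma^2 .
\]
\item The kernels of $B$ and $Y$ both have the form $F(\sqrt E\,d(x,y))$ with $|zF'(z)|\lesssim\gamma e^{-z/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:nu} we obtain
\begin{equation}\label{eq:tails}
\psi_>(z)\le z^2\!\int_{t_0}^\infty\frac{\nu(dt)}{t^2}\lesssim\frac{\gamma^2z^2}{t_0^2},\qquad\Theta(z)+|z\Theta'(z)|\le\frac3{z^2}\int_0^{t_0}t^2\nu(dt)\lesssim\frac{\gamma^2t_0^2}{z^2}.
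\end{equation}

(1) Substituting $z=\sqrt E\,d(x,y)$ gives the formula with
\[
A_\gamma=4\gamma\int_0^\infty z^{2\gamma-1}K_0(z)\Theta(z)\,dz .
\]
As $z^{2\gamma}K_0(z)\lesssim1/\gamma$, the range $z\ge t_0$ contributes $O(\gamma^2)$ by \eqref{eq:tails}. For $z\le t_0$ we write $\Theta=(\gamma-\psi)+\psi_>$. The term $\psi_>$ contributes $O(\gamma^2)$ for the same reasons. Since $(z^{2\gamma}K_0)'=2z^{2\gamma-1}K_0(\gamma-\psi)$, the term $\gamma-\psi$ contributes
\[
2\gamma t_0^{2\gamma}K_0(t_0)=(2e^{-\gamma_E})^{2\gamma}se^{-s}+O(t_0),\qquad s:=2\gamma\ln\frac{2e^{-\gamma_E}}{t_0}.
\]
Here we used $K_0(z)=\ln(2/z)-\gamma_E+O(z)$. Finally, $se^{-s}\le e^{-1}$.

(2) For $B$ this is the bound $zK_1(z)\lesssim e^{-z/2}$. For $Y$ we have $F=2K_0\Theta$ and $\Theta\le\gamma$, so it remains to estimate $K_0|z\Theta'|$. If $z\ge t_0$, we use \eqref{eq:tails} and $K_0(z)\lesssim\gamma^{-1}e^{-z/2}$. If $z\le t_0$, we split the following integral at $t=\sqrt z$ and use \eqref{eq:nu}:
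\[
|z\Theta'(z)|=\int_0^{t_0}\frac{2t^2z^2}{(t^2+z^2)^2}\,\nu(dt)\lesssim\frac1{\ln^2z}+z .
\]
Hence $K_0|z\Theta'|\lesssim1/\ln(1/z)\lesssim\gamma$.
\end{proof}

Since $d(x,x)^{-2\gamma}\le e^{h(x)}$, part (1) and \eqref{eq:master} give
\begin{equation}\label{eq:trace}
\int e^\tau\Tr Y\,d\tau\le(1+C\gamma)\frac We,\qquad\int e^\tau N\,d\tau\le(1+C\gamma)\frac We .
\end{equation}
On the other hand, the left side of \eqref{eq:master} is at least $(1-C\gamma\Lambda)W/e$. The two nonnegative quantities separating it from $\int e^\tau\Tr Y\,d\tau$ must therefore be small:
\begin{align}
\int e^\tau\Tr(1-P)Y\,d\tau&\lesssim\gamma\Lambda W,\label{eq:D1}\\
\frac1\gamma\int e^\tau\!\int_\Omega\psi_>(\sqrt{2E}\,\ell)\,p\,dm\,d\tau&\lesssim\gamma\Lambda W.\label{eq:D2}
\end{align}
We will use \eqref{eq:D2} to exclude large concentrations of the mass $m$, and \eqref{eq:D1} to exclude small ones.

\subsection{Decomposition into cells}

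For $k\in\Z$ put $s_k:=k/10$ and $R_k:=e^{-s_k/2\gamma}$. A \emph{box of order $k$} is the intersection of $\{s_k\le h<s_k+\frac35\}$ with a square of the lattice $R_k\Z^2$. A box $S$ is \emph{heavy} if $m(S)>12$. Let $H$ be the union of all heavy boxes of all orders.

Given $\theta\in[0,\delta)$ and $\zeta\in[0,1)^2$, put $a_n:=\theta+n\delta$ and $r_n:=e^{-a_n/2\gamma}$ for $n\in\Z$. For each square $Q$ of the lattice $r_n(\Z^2+\zeta)$ consider the set
\[
c=\{x\in Q\setminus H:\ a_n+\delta'\le h(x)<a_{n+1},\ \operatorname{dist}(x,\partial Q)\ge\gamma r_n\}.
\]
If $m_c:=m(c)>0$, we call $c$ a \emph{cell of order $n$}. We write $r_c:=r_n$ and let $x_c$ be the center of $Q$. The cells are disjoint, and
\begin{equation}\label{eq:Wc}
m_ce^{a_n}\le W(c)\le e^\delta m_ce^{a_n}.
\end{equation}
A given $x\in\Omega\setminus H$ lies in none of the sets $c$ for at most a fraction $\delta'/\delta+4\gamma$ of the pairs $(\theta,\zeta)$. By Fubini's theorem we can fix $(\theta,\zeta)$ such that
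\begin{equation}\label{eq:gaps}
W\Big(\Omega\setminus\Big(H\cup\bigcup_cc\Big)\Big)\lesssim\Lambda^{-2}W .
\end{equation}
If $a_n\in[s_k+\frac15,s_k+\frac3{10})$, then a cell $c$ of order $n$ satisfies
\begin{equation}\label{eq:cellbox}
c\subset\{s_k\le h<s_k+\tfrac35\}\setminus H,\qquad r_c\le e^{-1/(10\gamma)}R_k .
\end{equation}
It is thus covered by at most four boxes that are not heavy, and $m_c\le48$.

The mass in and around a cell is measured by
\[
M_c:=\int_\Omega\omega_c\,dm,\qquad\omega_c(y):=\min\Big\{1,\Big(\frac{r_c}{|y-x_c|}\Big)^{2+2\gamma}\Big\}.
\]
Let $\mathcal C$ be the family of cells with $M_c\le\Lambda^2$ and $m_c\ge\Lambda^{-2}$, and let $\Omega_*:=\Omega\setminus\bigcup_{c\in\mathcal C}c$. The theorem rests on two propositions. The first says that these cells carry almost all of $W$ and that, on average, their mass is not less than one.

\begin{proposition}\label{prop:mass}
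\[
W(\Omega_*)\lesssim\Lambda^{-2}W,\qquad\sum_{c\in\mathcal C}W(c)\Big(\frac1{m_c}-1\Big)\le C\,\frac{\ln\Lambda}\Lambda\,W .
\]
\end{proposition}

The second says that each cell contributes only through its self-energy. Let $\langle\cdot\rangle_c$ denote the average over $(x,x')\in c\times c$ with respect to $m\otimes m$, and put
\[
\sigma(x,x'):=\gamma\ln\frac{d(x,x')^2}{\ell(x)\ell(x')},\qquad D:=\sum_{c\in\mathcal C}W(c)\langle\sigma\rangle_c .
\]

\begin{proposition}\label{prop:self}
We have $D\lesssim\gamma\Lambda W$ and
\[
\lambda\Phi(V)\le A_\gamma\Big(\sum_{c\in\mathcal C}m_c\langle d^{-2\gamma}\rangle_c+W(\Omega_*)\Big)+C\,\frac\gamma\Lambda\,W .
\]
\end{proposition}

\subsection{Proof of Propositions \ref{prop:mass} and \ref{prop:self}}

The first proposition follows from three lemmas.

\begin{lemma}\label{lem:heavy}
$W(H)\lesssim\gamma\Lambda W$.
\end{lemma}

\begin{proof}
Let $S$ be a heavy box of order $k$ and let $\tau\in(s_k-\frac3{10},s_k-\frac15)$. For $x,y\in S$ we have $d(x,y)\le2R_k$, hence $\sqrt E\,d(x,y)\le2e^{-1/(10\gamma)}$. Since $K_0(z)\ge\ln(2/z)-\gamma_E$, it follows that $B(x,y)\ge\frac16$. We have $PB\ge0$ and $PB\ge B-\lambda$, so testing with $f=\mathbf 1_S/\sqrt{m(S)}$ gives
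\[
\int_Sp\,dm\ge\langle f,PBf\rangle\ge\frac{m(S)}6-1\ge\frac{m(S)}{12}.
\]
On $S$ we also have $h-\tau\le\frac9{10}$, so $\sqrt{2E}\,\ell\ge e^{-9/(20\gamma)}$. By \eqref{eq:nu},
\[
\psi_>(\sqrt{2E}\,\ell)\ge\tfrac12\,\nu\big((t_0,e^{-9/(20\gamma)})\big)=\frac\gamma{18}+O(\gamma^2).
\]
Boxes of the same order are disjoint, and so are the $\tau$-intervals for different orders. The left side of \eqref{eq:D2} is therefore at least a constant times $\sum_k\sum_Se^{s_k}m(S)$, where $S$ runs over the heavy boxes of order $k$. This sum is at least $e^{-3/5}W(H)$.
\end{proof}

\begin{lemma}\label{lem:crowd}
$\sum_cW(c)M_c\lesssim W$, the sum being over all cells.
\end{lemma}

\begin{proof}
Let $c$ have order $n$. Where $h<a_n-1$, we have $\rho\le e^{-1/\gamma}r_c^{-2}$ by \eqref{eq:W}. Since $\int\omega_c\,dy\lesssim r_c^2/\gamma$, these points contribute $O(1)$ to $M_c$, and hence $O(W)$ to the sum.

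For the remaining points, fix $y\in\Omega$ and $k\in\Z$, and consider the cells with $a_n\in[s_k+\frac15,s_k+\frac3{10})$. By \eqref{eq:cellbox}, their union has mass at most $12$ in each square of $R_k\Z^2$, and for $x\in c$,
\[
\omega_c(y)\lesssim\min\Big\{1,\Big(\frac{e^{-1/(10\gamma)}R_k}{|y-x|}\Big)^{2+2\gamma}\Big\}.
\]
Summing over the lattice squares, we see that these cells satisfy
\[
\sum_cW(c)\,\omega_c(y)\lesssim e^{s_k}\Big(1+e^{-1/(5\gamma)}\sum_{j\ge1}j^{-1-2\gamma}\Big)\lesssim e^{s_k}.
\]
If $h(y)\ge a_n-1$, then $s_k\le h(y)+1$. The sum of $e^{s_k}$ over such $k$ is $O(e^{h(y)})$, and integration with respect to $dm(y)$ completes the proof.
\end{proof}

The next lemma is the main step. By \eqref{eq:D1}, the operator $Y$ has essentially only $N$ eigenvalues that are large compared with $\gamma\Lambda$, whereas every cell of appreciable mass produces one. Cells of different orders may be nested, so we count these eigenvalues with a determinant, which can be estimated one order at a time.

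\begin{lemma}\label{lem:det}
With $\bar m_c:=\max\{m_c,\Lambda^{-2}\}$,
\[
\sum_{c:\,M_c\le\Lambda^2}\frac{W(c)}{\bar m_c}\le\Big(1+C\,\frac{\ln\Lambda}\Lambda\Big)W .
\]
\end{lemma}

\begin{proof}
Let $\kappa:=\gamma\Lambda$. We estimate $\ln\det(1+Y/\kappa)$ from both sides.

\emph{Upper bound.} For the $N$ largest eigenvalues of $Y$ we use $\ln(1+\mu/\kappa)\le\Lambda+\mu$. For the others we use $\ln(1+\mu/\kappa)\le\mu/\kappa$ and note that their sum is at most $\Tr(1-P)Y$. Thus
\[
\ln\det(1+Y/\kappa)\le\Lambda N+\Tr Y+\kappa^{-1}\Tr(1-P)Y,
\]
and by \eqref{eq:trace} and \eqref{eq:D1},
\begin{equation}\label{eq:detup}
\int e^\tau\ln\det(1+Y/\kappa)\,d\tau\le(\Lambda+C)\frac We .
\end{equation}

\emph{One scale for each order.} Fix $\tau$, and call $n$ \emph{active} if $a_n\ge\tau+1+\delta$. Put $\eps:=e^{-\delta'/3\gamma}$, which is smaller than any power of $\gamma$, and $t_1:=e^{-(1+\delta)/2\gamma}$. Then $Er_n^2\le t_1^2$ for active $n$, and $\nu((t_1,t_0))\ge\gamma\delta/2$ by \eqref{eq:nu}. According to \eqref{eq:mixture},
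\[
Y=\int_0^\infty\frac{du}u\,e^{-uE}\int_0^{t_0}\nu(dt)\int_0^\infty dv\,e^{-v}\,\Gamma_{u'},\qquad\frac1{4u'}=\frac1{4u}+\frac{vE}{t^2}.
\]
For active $n$ we keep only the region $\eps^2r_n^2<u<\eps r_n^2$, $t_1<t<t_0$, $v<1$. There $uE\le1$ and $u/2\le u'\le u$. The total weight of the region is at least
\[
\frac{\delta'}{3\gamma}\,e^{-1}\,\frac{\gamma\delta}2\,(1-e^{-1})\ge b:=\frac{\Lambda^{-10}}{30}.
\]
Hence $Y\ge bG_n$, where $G_n$ is an average of operators $\Gamma_{u'}$ with $\eps^2r_n^2/2\le u'\le\eps r_n^2$.

If $g$ is supported in $\{h<a_n\}$, then $\ell>r_n$ on its support. Since the heat semigroup is a contraction, \eqref{eq:W} gives
\[
\langle g,\Gamma_{u'}g\rangle\le4\pi u'\int\rho^2g^2\,dx\le\eps\|g\|^2 .
\]
So for such $g$ and any $f$ supported in $\{h\ge a_n\}$,
\begin{equation}\label{eq:schur}
\begin{split}
\langle f+g,(\kappa+Y)(f+g)\rangle&\ge\kappa\|f\|^2+\kappa\|g\|^2+\tfrac b2\langle f,G_nf\rangle-b\langle g,G_ng\rangle\\
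&\ge\kappa\|f\|^2+\tfrac b2\langle f,G_nf\rangle .
\end{split}
\end{equation}

\emph{Factorization.} Let $\Omega_n$ be the union of the cells of order $n$ with $M_c\le\Lambda^2$. As $h$ is bounded above, only finitely many active $\Omega_n$ are nonempty. Restricting $Y$ to their union does not increase the determinant. The restricted determinant is the product over $n$ of the determinants of the Schur complements of the $n$-th block with respect to the blocks of lower order. The quadratic form of this Schur complement at $f\in L^2(\Omega_n,m)$ is the minimum of $\langle f+g,(1+Y/\kappa)(f+g)\rangle$ over $g$ in the lower blocks. So \eqref{eq:schur} gives
\begin{equation}\label{eq:factor}
\ln\det(1+Y/\kappa)\ge\sum_{n\text{ active}}\Tr\ln(1+\beta T_n),\qquad\beta:=\frac b{2\kappa}=\frac1{60\gamma\Lambda^{11}},
\end{equation}
where $T_n$ is the restriction of $G_n$ to $\Omega_n$.

\emph{Lower bound.} The function $q(\mu):=\mu^{-1}\ln(1+\beta\mu)=\int_0^\beta(1+s\mu)^{-1}ds$ is convex and decreasing. We apply Jensen's inequality at each $x$, with the weights $\mu_jf_j(x)^2/T_n(x,x)$ formed from the eigenpairs of $T_n$. This gives
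\[
\Tr\ln(1+\beta T_n)\ge\int_{\Omega_n}T_n(x,x)\,q\bigg(\frac{\int_{\Omega_n}T_n(x,y)^2\,dm(y)}{T_n(x,x)}\bigg)dm(x).
\]
Let $x$ lie in a cell $c\subset\Omega_n$. Since $\ell(x)^2\le\eps^3r_n^2$, we have $T_n(x,x)\ge1-\eps$. For $y\in c$ we use $T_n(x,y)\le1$. For $y\in\Omega_n\setminus c$ we have $|x-y|\ge2\gamma r_n$ and thus $|y-x_c|\le|x-y|/\gamma$, so
\[
T_n(x,y)^2\le e^{-|x-y|^2/(2\eps r_n^2)}\le\gamma^3\omega_c(y).
\]
The argument of $q$ is therefore at most $(m_c+\gamma^3\Lambda^2)/(1-\eps)\le(1+\gamma)\bar m_c$. Since $\ln(1+\beta\bar m_c)\ge\Lambda-C\ln\Lambda$, we conclude that
\[
\Tr\ln(1+\beta T_n)\ge(\Lambda-C\ln\Lambda)\sum_{c\subset\Omega_n}\frac{m_c}{\bar m_c}.
\]
We insert this into \eqref{eq:factor} and integrate against $e^\tau d\tau$. The order $n$ is active for $\tau\le a_n-1-\delta$, so \eqref{eq:Wc} yields
\[
\int e^\tau\ln\det(1+Y/\kappa)\,d\tau\ge(\Lambda-C\ln\Lambda)\,e^{-1-2\delta}\sum_{c:\,M_c\le\Lambda^2}\frac{W(c)}{\bar m_c}.
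\]
Comparison with \eqref{eq:detup} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
The set $\Omega_*$ consists of $H$, the set in \eqref{eq:gaps}, the cells with $M_c>\Lambda^2$, and the cells with $M_c\le\Lambda^2$ and $m_c<\Lambda^{-2}$. Each part has weight $O(\Lambda^{-2}W)$, by Lemma \ref{lem:heavy}, \eqref{eq:gaps}, Lemma \ref{lem:crowd} and Lemma \ref{lem:det}, respectively. The second claim follows from the first and Lemma \ref{lem:det}, since $\bar m_c=m_c$ for $c\in\mathcal C$.
\end{proof}

For the second proposition we record some properties of $\sigma$. Let $x,x'$ lie in a cell $c$. Then $\ell(x)^2+\ell(x')^2\le d(x,x')^2\le4r_c^2$ and $\ell(x),\ell(x')\ge e^{-\delta/2\gamma}r_c$. Consequently,
\begin{equation}\label{eq:sigma}
\begin{gathered}
\gamma\ln2\le\sigma\le2\delta,\qquad|h(x)-h(x')|\le2\sigma,\\
d(x,x')^{-2\gamma}=e^{\frac12(h(x)+h(x'))-\sigma}.
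\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:self}]
Let $\Pi$ be the orthogonal projection onto the functions that are constant on each $c\in\mathcal C$, with no restriction on $\Omega_*$. Let $\Pi^\perp:=1-\Pi$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. We have
\[
Y=\Pi Y\Pi+\Pi^\perp Y+Y\Pi^\perp-\Pi^\perp Y\Pi^\perp .
\]
Together with $Y\ge0$ and $P\le\lambda^{-2}B^2$, this gives
\begin{equation}\label{eq:proj}
\begin{split}
\Tr PY&\le\Tr\Pi Y\Pi+2\|\Pi^\perp P\|_2\|\Pi^\perp Y\|_2\\
&\le\Tr\Pi Y\Pi+\lambda^{-2}\|\Pi^\perp B\|_2^2+\|\Pi^\perp Y\|_2^2 .
\end{split}
\end{equation}
By Lemma \ref{lem:kernel} (1),
\begin{equation}\label{eq:mono}
\int e^\tau\Tr\Pi Y\Pi\,d\tau\le A_\gamma\Big(\sum_{c\in\mathcal C}m_c\langle d^{-2\gamma}\rangle_c+W(\Omega_*)\Big).
\end{equation}

Let $T$ be either $B$ or $Y$. Then
\[
\|\Pi^\perp T\|_2^2=\sum_{c\in\mathcal C}\frac{m_c}2\int_\Omega\big\langle|T(x,y)-T(x',y)|^2\big\rangle_c\,dm(y).
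\]
Fix $x,x'$ in a cell $c$ of order $n$ and fix $y\in\Omega$. Let $d_1\le d_2$ be the numbers $d(x,y)$ and $d(x',y)$. By Lemma \ref{lem:kernel} (2), $|T(x,y)-T(x',y)|\lesssim\gamma\ln(d_2/d_1)e^{-\sqrt Ed_1/2}$, and hence
\[
\int e^\tau|T(x,y)-T(x',y)|^2\,d\tau\lesssim\gamma^2\ln^2(d_2/d_1)\,d_1^{-2\gamma}.
\]
We claim that the right side is $O(\sigma(x,x')^2e^{a_n}\omega_c(y))$. The triangle inequality gives $d_2-d_1\le d(x,x')$, and $d_1\ge\min\{\ell(x),\ell(x')\}$. So
\[
\frac{d_2}{d_1}\le\frac{2\,d(x,x')^2}{\ell(x)\ell(x')},\qquad\gamma\ln\frac{d_2}{d_1}\le2\sigma,\qquad d_1^{-2\gamma}\lesssim e^{a_n}.
\]
This proves the claim when $|y-x_c|\le2r_c$. Otherwise $d_1\ge|y-x_c|/2$, so that
\[
\ln\frac{d_2}{d_1}\le\frac{4r_c}{|y-x_c|},\qquad d_1^{-2\gamma}\lesssim e^{a_n}\Big(\frac{r_c}{|y-x_c|}\Big)^{2\gamma},
\]
and the claim follows from $\gamma\lesssim\sigma$. Using \eqref{eq:Wc}, $M_c\le\Lambda^2$ and $\sigma\le2\delta$, we obtain
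\[
\int e^\tau\|\Pi^\perp T\|_2^2\,d\tau\lesssim\sum_{c\in\mathcal C}W(c)M_c\langle\sigma^2\rangle_c\lesssim\Lambda^2\delta D=\Lambda^{-2}D .
\]
Together with \eqref{eq:master}, \eqref{eq:proj} and \eqref{eq:mono}, this shows that
\begin{equation}\label{eq:withD}
\lambda\Phi(V)\le A_\gamma\Big(\sum_{c\in\mathcal C}m_c\langle d^{-2\gamma}\rangle_c+W(\Omega_*)\Big)+C\Lambda^{-2}D .
\end{equation}

It remains to bound $D$. By \eqref{eq:sigma}, \eqref{eq:Wc} and $e^{-\sigma}\le1-\sigma/2$,
\[
m_c\langle d^{-2\gamma}\rangle_c\le W(c)-\tfrac13W(c)\langle\sigma\rangle_c .
\]
Hence \eqref{eq:withD} and \eqref{eq:standing} give
\[
(1-C\gamma\Lambda)\frac We\le\frac{1+C\gamma}e\Big(W-\frac D3\Big)+C\Lambda^{-2}D .
\]
As $D\le2\delta W$ is finite, it follows that $D\lesssim\gamma\Lambda W$. Inserting this into \eqref{eq:withD} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

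For a bounded, compactly supported probability density $\varphi$ on $\R^2$ let
\[
\mathcal H(\varphi):=\int\varphi\ln\varphi\,dx+2\iint\varphi(x)\ln|x-y|\,\varphi(y)\,dx\,dy+1+\ln\pi .
\]
The logarithmic Hardy-Littlewood-Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Be} states that $\mathcal H(\varphi)\ge0$. Carlen \cite[Theorem 1.3]{Ca} proved the stability estimate
\begin{equation}\label{eq:carlen}
\mathcal H(\varphi)\ge\frac18\inf_{\alpha>0,\ x_0\in\R^2}\bigg\|\varphi-\frac{\alpha^2}{\pi(1+\alpha^2|\cdot-x_0|^2)^2}\bigg\|_{L^1(\R^2)}^2,
\end{equation}
which we need only for part (2) of the theorem.

For $c\in\mathcal C$ put $\varphi_c:=\rho\mathbf 1_c/m_c$, $\mathcal H_c:=\min\{\mathcal H(\varphi_c),1\}$ and
\[
w_c:=\frac{W(c)}W=\frac{\int_cV^{1+\gamma}dx}{\int V^{1+\gamma}dx}.
\]
Let $J(s):=s^{-1}-1+\ln s\ge0$. We prove the upper bound with the nonnegative remainder
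\[
\mathcal R:=\sum_{c\in\mathcal C}w_c\big(J(m_c)+\mathcal H_c\big).
\]

\begin{proposition}\label{prop:final}
If $V$ is bounded, compactly supported and satisfies \eqref{eq:standing}, then
\[
\frac{\Phi(V)}{\int V^{1+\gamma}dx}\le\frac1{4\pi e}\Big(\frac1\gamma+\Lambda+1-2\gamma_E+C\,\frac{\ln\Lambda}\Lambda-\mathcal R\Big).
\]
\end{proposition}

\begin{proof}
Fix $c\in\mathcal C$ and let $X:=-2\gamma\ln d(x,x')$ on $c\times c$. By \eqref{eq:sigma}, the oscillation of $X$ is $O(\delta)$, and its variance is $O(\langle\sigma^2\rangle_c)=O(\delta\langle\sigma\rangle_c)$. Therefore
\[
\ln\langle d^{-2\gamma}\rangle_c=\ln\langle e^X\rangle_c\le\langle X\rangle_c+C\delta\langle\sigma\rangle_c .
\]
Using $d(x,x')\ge|x-x'|$, the definition of $\mathcal H$ and Jensen's inequality, we get
\begin{align*}
\langle X\rangle_c&\le\gamma\Big(\int\varphi_c\ln\varphi_c\,dx+1+\ln\pi-\mathcal H(\varphi_c)\Big)\\
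&\le\ln\int\varphi_c^{1+\gamma}dx+\gamma\ln(e\pi)-\gamma\mathcal H_c .
\end{align*}
With $Z:=(e\pi)^\gamma(4\pi\gamma)^{-1-\gamma}\int V^{1+\gamma}dx$, this says that
\[
m_c\langle d^{-2\gamma}\rangle_c\le Zw_c\exp\big(-\gamma\ln m_c-\gamma\mathcal H_c+C\delta\langle\sigma\rangle_c\big).
\]
Since $\Lambda^{-2}\le m_c\le48$, the square of the exponent is $O(\gamma^2\Lambda^2+\delta\langle\sigma\rangle_c)$, which is small. Expanding the exponential gives
\[
m_c\langle d^{-2\gamma}\rangle_c\le Zw_c\Big(1+\gamma\Big(\frac1{m_c}-1\Big)-\gamma\big(J(m_c)+\mathcal H_c\big)+C\delta\langle\sigma\rangle_c+C\gamma^2\Lambda^2\Big).
\]
By \eqref{eq:W} we have $W=(1+O(\gamma\Lambda))Z$. With $w_*:=W(\Omega_*)/W\lesssim\Lambda^{-2}$, it follows that $W(\Omega_*)\le Z(w_*+C\gamma/\Lambda)$. We now sum over $c$ and use $w_*+\sum_cw_c=1$. Propositions \ref{prop:mass} and \ref{prop:self} yield
\[
\lambda\Phi(V)\le\big(e^{-1}(2e^{-\gamma_E})^{2\gamma}+C\gamma^2\big)\,Z\,\Big(1+C\gamma\,\frac{\ln\Lambda}\Lambda-\gamma\mathcal R\Big),
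\]
where we also inserted the bound on $A_\gamma$ from Lemma \ref{lem:kernel}. The claim follows from $\lambda=1+O(\gamma^2)$ and
\begin{align*}
\frac{(2e^{-\gamma_E})^{2\gamma}(e\pi)^\gamma}{e\,(4\pi\gamma)^{1+\gamma}}&=\frac1{4\pi e\gamma}\Big(\frac{e^{1-2\gamma_E}}\gamma\Big)^\gamma\\
&=\frac1{4\pi e}\Big(\frac1\gamma+\Lambda+1-2\gamma_E+O(\gamma\Lambda^2)\Big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The upper bound on $L_{\gamma,2}$ follows from Proposition \ref{prop:final} and $\mathcal R\ge0$. The matching lower bound is \eqref{eq:lower}, together with $L_{\gamma,2}\ge L^{(1)}_{\gamma,2}$.

(2) Let $V=V_\gamma\mathbf 1_{\{V_\gamma\le k,\,|x|\le k\}}$, with $k$ so large that the quotient $\Phi(V)/\int V^{1+\gamma}dx$ is within $\gamma$ of that of $V_\gamma$, and $\int V^{1+\gamma}dx\ge(1-\gamma)\int V_\gamma^{1+\gamma}dx$. Then $V$ satisfies \eqref{eq:standing} for small $\gamma$, and Proposition \ref{prop:final} and \eqref{eq:lower} force $\mathcal R\to0$.

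We take the cells in $\mathcal C$ as the sets $c_j$. On them $V=V_\gamma$, so $(1-\gamma)w_{c_j}\le w_j\le w_{c_j}$, and $\sum_jw_j\to1$ by Proposition \ref{prop:mass}. Since $m_c\le48$ and $J'(s)=(s-1)/s^2$, we have $(m_c-1)^2\lesssim J(m_c)$. Two probability densities are at $L^1$-distance at most $2$, so \eqref{eq:carlen} provides a density $g_c$ of the form appearing there with $\|\varphi_c-g_c\|_{L^1}\le(8\mathcal H_c)^{1/2}+\gamma$. By the Cauchy-Schwarz inequality,
\[
\sum_{c\in\mathcal C}w_c\Big\|\frac{V\mathbf 1_c}{4\pi\gamma}-g_c\Big\|_{L^1}\le\sum_{c\in\mathcal C}w_c\big(|m_c-1|+\|\varphi_c-g_c\|_{L^1}\big)\lesssim\mathcal R^{1/2}+\gamma\to0 .
\]
This is the second assertion.
\end{proof}

\section*{AI usage declaration}

The arguments and the text of this paper were produced by an AI model. They have not been refereed.

\end{document}
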